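\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\GF}{\mathop{\text{$G$-{\tt ZipFlag}}}\nolimits}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\vfr}{{\mathfrak v}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ru}{R_{\mathrm u}}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\flag}{flag}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSpin}{GSpin}

\begin{document}

\title{Verschiebung and primitiveness of\\ partial Hasse invariants: elementary proofs}
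\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Imai and Koskivirta constructed Verschiebung homomorphisms on the stack of $G$-zips and proved, under two hypotheses, that partial Hasse invariants lie in the socle of an automorphic vector bundle. We give short proofs of both theorems. The Verschiebung is defined on the whole stack by one formula. The statement on the socle follows by comparing coefficients of a polynomial in one variable. This argument does not use Steinberg's tensor product theorem, and it removes one of the two hypotheses.
\end{abstract}

\section{Introduction}

Partial Hasse invariants first appeared in the work of Goren (\cite{Gor01}) and Andreatta--Goren (\cite{AG05}) on Hilbert modular varieties, where they are the factors of the classical Hasse invariant. Imai--Koskivirta developed a theory for all Shimura varieties of Hodge-type in \cite{IK24}, and their invariants have since been used by Ortiz (\cite{Ort26}) in the construction of theta operators. The theory is group-theoretical: at a prime of good reduction, the special fiber maps smoothly to a stack of $G$-zips (\cite{Zha18}), and the bundles and sections in question are pulled back along this map. In this paper we simplify the proofs of the two main theorems of \cite{IK24}.

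Let $G$ be a connected reductive $\FF_q$-group and $\mu$ a cocharacter of $G_{\overline{\FF}_q}$. It determines a parabolic $P$ with Levi subgroup $L$, whose simple roots form a subset $I$ of the set $\Delta$ of simple roots of $G$. The representation $V_I(\lambda)$ of $L$ induced from a character $\lambda$ gives a vector bundle $\Vcal_I(\lambda)$ on the stack $\GZip^\mu$ of Pink--Wedhorn--Ziegler (\cite{PWZ15}). Its sections are also those of a line bundle $\Vcal_{\flag}(\lambda)$ on the stack $\GF^\mu$ of Goldring--Koskivirta (\cite{GK19}). Each dominant character $\chi$ gives such a section, the Schubert section $\Ha_\chi$, of weight
\[
\lambda_\chi=\chi-qw_{0,I}(\sigma^{-1}\chi).
\]
All definitions are recalled in \S\ref{sec-prelim} and \S\ref{sec-schubert}.

The first theorem generalizes the Verschiebung on the de Rham cohomology of an abelian scheme. The superscript $[1]$ indicates that the underlying representation is composed with Frobenius.

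\begin{thm1}[Theorem \ref{thm-ver}]
Suppose that $P$ is defined over $\FF_q$. Let $\chi$ be dominant and put $\nu=w_{0,I}w_0\chi$. Then the Verschiebung of $\Vcal_I(\nu)$ exists and extends to a morphism $\vfr_\chi\colon \Vcal_\Delta(\chi)\to\Vcal_\Delta(\chi)^{[1]}$ over $\GZip^\mu$ whose image is $\Vcal_I(\nu)^{[1]}$.
\end{thm1}

This is \cite[Theorem 1]{IK24}. There the map is first defined on the $\mu$-ordinary locus. It is then shown to have no poles, by means of a criterion from \cite{IK21} and estimates on commutators of root groups. We define it everywhere at once, by $(\vfr_\chi(g)f)(x)=f(gxz)$ for a fixed Weyl group element $z$. The factorization of $\Ha_\chi$ through the Verschiebung can be read off from this formula (Corollary \ref{cor-factor}).

The second theorem contains the main result of \cite{IK24}, and $P$ is now arbitrary. A section of $\Vcal_I(\lambda)$ is called primitive if it takes values in the socle $L_I(\lambda)$ of $V_I(\lambda)$. For $\alpha\in\Delta$, \cite[Theorem 2]{IK24} asserts that $\Ha_\chi$ is a primitive flag partial Hasse invariant for $\alpha$ if the following conditions hold:
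\begin{enumerate}
\item[(a)] $0<\langle\chi,\alpha^\vee\rangle<q$, and $\chi$ is orthogonal to the other simple coroots.
\item[(b)] The representations $V_I(\chi)$ and $V_I(-w_{0,I}(\sigma^{-1}\chi))$ are irreducible.
\end{enumerate}
We prove a stronger statement, in which (b) does not appear.

\begin{thm2}[Theorem \ref{thm-prim}]
Let $\chi$ be a dominant character such that $\langle\chi,\beta^\vee\rangle<q$ for all $\beta\in I$. Then $\Ha_\chi$ is primitive. In particular, if $\chi$ satisfies \textnormal{(a)}, then $\Ha_\chi$ is a primitive flag partial Hasse invariant for $\alpha$, of weight $\lambda_\chi$.
\end{thm2}

Following \cite[Proposition 7.2.3]{IK24}, we expand $\Ha_\chi$ as a sum of products of two matrix coefficients. Imai--Koskivirta go on to show that a tensor product is irreducible, using (b) and Steinberg's tensor product theorem (\cite{Ste63}). However, it is enough to know that a tensor product is generated by a vector of weight $\lambda_\chi$. If the matrix coefficients are taken in the simple $G$-module of highest weight $\chi$, this can be checked directly (Lemma \ref{lem-generate}).

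The principle behind that lemma is classical: a simple module of restricted highest weight is governed by the Frobenius kernel, which acts trivially on a Frobenius twist. It goes back to Curtis (\cite{Cur60}) and underlies the proof of Steinberg's theorem in \cite{CPS80} (see also \cite[II, \S3]{Jan03}). Our comparison of coefficients is an elementary form of it. Likewise, the formula for $\vfr_\chi$ is the group-theoretical form of a construction familiar for $F$-zips (\cite{MW04}, \cite{PWZ15}): project onto the last graded piece of the conjugate filtration, then invert the zip isomorphism. The dual construction is used to define Hasse invariants in \cite[\S1.2]{GR24}; see also \cite[\S2.4]{Nat26}.

We use no result of \cite{IK21} or \cite{IK24}. The only inputs are the structure theory of reductive groups, the classification of simple modules by highest weights and, for one uniqueness statement, Lang's theorem. The proofs of the two theorems are independent of each other.

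\section{\texorpdfstring{Preliminaries on the stack of $G$-zips}{Preliminaries on the stack of G-zips}}\label{sec-prelim}

\subsection{Notation}

Our conventions are those of \cite{IK24}. Put $k=\overline{\FF}_q$. We regard $G$ as a $k$-group with a $q$-power Frobenius homomorphism $\varphi\colon G\to G$.
\begin{itemize}
\item $(B,T)$ is a Borel pair defined over $\FF_q$, and $B^+$ is the opposite Borel subgroup. The positive roots are those of $B^+$, and $\Delta$ is the corresponding base. For each root $\beta$ we fix a parametrization $u_\beta\colon\GG_{\mathrm a}\to U_\beta$ of the root group.
\item $W$ is the Weyl group, with longest element $w_0$ and simple reflections $s_\alpha$. The same letter denotes an element of $W$ and a fixed representative in $G$.
\item The Frobenius automorphism $\sigma$ of $k$ acts on $X^*(T)$ and $W$. We have $\chi\circ\varphi=q\sigma^{-1}\chi$ for $\chi\in X^*(T)$, and $\varphi(w)$ represents $\sigma(w)$ for $w\in W$.
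\item $\Ru(H)$ is the unipotent radical of a group $H$. A character of $T$ is extended to any Borel subgroup containing $T$, trivially on the unipotent radical.
\end{itemize}

\subsection{\texorpdfstring{$G$-zips and $G$-zip flags}{G-zips and G-zip flags}}

After conjugation, $\mu$ is a dominant cocharacter of $T$. Let $L$ be its centralizer, $I\subset\Delta$ the set of simple roots of $L$, and $w_{0,I}\in L$ the longest element of the Weyl group of $L$. Put
\[
B_L=B\cap L,\qquad P=LB,\qquad M=\varphi(L),\qquad Q=MB^+,\qquad z=\varphi(w_{0,I})w_0 .
\]
Conjugation by $\varphi(w_{0,I})$ preserves $\Ru(Q)$ and sends $B^+\cap M$ to $\varphi(B_L)$. Hence
\begin{equation}\label{eq-frame}
zBz^{-1}=\varphi(w_{0,I})B^+\varphi(w_{0,I})^{-1}=\varphi(B_L)\Ru(Q).
\end{equation}
Denote the projections $P\to L$ and $Q\to M$ by a bar. The groups
\[
E=\{(a,b)\in P\times Q\mid \varphi(\bar a)=\bar b\},\qquad E'=\{(a,b)\in E\mid a\in B\}
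\]
act on $G$ by $(a,b)\cdot g=agb^{-1}$, and
\[
\GZip^\mu=[E\backslash G],\qquad \GF^\mu=[E'\backslash G].
\]
Let $\pi\colon\GF^\mu\to\GZip^\mu$ be the projection. By \eqref{eq-frame}, we have $E'\subset B\times zBz^{-1}$. The flag strata are the substacks $\Ccal_w=[E'\backslash BwBz^{-1}]$ for $w\in W$. Those of codimension one are the $\Ccal_{s_\alpha w_0}$ with $\alpha\in\Delta$.

\subsection{Representation theory}\label{subsec-rep}

For an $I$-dominant character $\lambda$, put
\[
V_I(\lambda)=\{f\in k[L]\mid f(xb)=\lambda(b)^{-1}f(x)\ \text{ for } x\in L,\ b\in B_L\}.
\]
The group $P$ acts on it by $(af)(x)=f(\bar a^{-1}x)$. Its socle is denoted by $L_I(\lambda)$. Replacing $L$ by $G$, we get $G$-modules $L_\Delta(\chi)\subset V_\Delta(\chi)$ for dominant $\chi$. We need the following basic facts (\cite[II, 2.2--2.6]{Jan03}): the module $L_I(\lambda)$ is simple, all weights of $V_I(\lambda)$ are $\leq\lambda$, and
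\begin{equation}\label{eq-socle}
\text{the $\lambda$-weight space of $V_I(\lambda)$ is a line, contained in $L_I(\lambda)$.}
\end{equation}

Given a dominant $\chi$, we write $V=L_\Delta(\chi)$. Choose $v\in V$ of weight $\chi$ and $\xi\in V^\vee$ of weight $-\chi$ with $\xi(v)=1$. Then $v$ is a $B^+$-eigenvector and $\xi$ is a $B$-eigenvector. The modules $V$ and $V^\vee$ are simple, and $BB^+$ and $B^+B$ are dense in $G$. Therefore
\begin{equation}\label{eq-span}
Bv \text{ spans } V,\qquad B^+\xi \text{ spans } V^\vee .
\end{equation}
For $\beta\in\Delta$, the coefficient of $t^i$ in the polynomial $u_{-\beta}(t)v$ has weight $\chi-i\beta$. If it is nonzero, then $s_\beta(\chi-i\beta)=\chi+(i-\langle\chi,\beta^\vee\rangle)\beta$ is a weight of $V$, hence is $\leq\chi$. Thus
\begin{equation}\label{eq-degree}
\deg_t\bigl(u_{-\beta}(t)v\bigr)\leq\langle\chi,\beta^\vee\rangle .
\end{equation}

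\subsection{Vector bundles}

A $P$-module $N$ defines a vector bundle on $\GZip^\mu$. Its sections are the regular maps $F\colon G\to N$ such that $F(agb^{-1})=aF(g)$ for $(a,b)\in E$. Taking $N=\Hom(N_1,N_2)$ describes the morphisms between two such bundles. We write $\Vcal_I(\lambda)$ and $\Vcal_\Delta(\chi)$ for the bundles defined by $V_I(\lambda)$ and $V_\Delta(\chi)$. In the same way, with $E'$ in place of $E$, a $B$-module defines a vector bundle on $\GF^\mu$. A character $\lambda$ gives the line bundle $\Vcal_{\flag}(\lambda)$.

A section $f\colon G\to k$ of $\Vcal_{\flag}(\lambda)$ is identified with the section $f_I\colon G\to V_I(\lambda)$ of $\Vcal_I(\lambda)$ given by
\begin{equation}\label{eq-push}
f_I(g)(x)=f(x^{-1}g\varphi(x)),\qquad g\in G,\ x\in L.
\end{equation}
It is \emph{primitive} if $f_I$ is a section of the subbundle defined by $L_I(\lambda)$, that is, if $f_I(g)\in L_I(\lambda)$ for all $g\in G$.

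\section{Schubert sections}\label{sec-schubert}

\subsection{Definition}

Let $\chi$ be dominant, and let $V,v,\xi$ be as in \S\ref{subsec-rep}. The function $h_\chi(g)=\xi(gw_0^{-1}v)$ satisfies $h_\chi(w_0)=1$ and
\begin{equation}\label{eq-hchi}
h_\chi(bgb'^{-1})=\chi(b)\,(w_0\chi)(b')^{-1}\,h_\chi(g),\qquad b,b'\in B.
\end{equation}
As $Bw_0B$ is dense, \eqref{eq-hchi} determines $h_\chi$ up to a scalar, so this is the function $h_\chi$ of \cite[\S5.1]{IK24}. The \emph{Schubert section} attached to $\chi$ is
\begin{equation}\label{eq-Ha}
\Ha_\chi(g)=h_\chi(gz)=\xi(gv'),\qquad\text{where } v'=\varphi(w_{0,I})v .
\end{equation}
By \eqref{eq-frame}, the vector $v'$ is fixed by $\Ru(Q)$ and is a $\varphi(B_L)$-eigenvector of weight $\sigma(w_{0,I})\chi$. It follows that $\Ha_\chi$ is a section of $\Vcal_{\flag}(\lambda_\chi)$, where
\begin{equation}\label{eq-lambda}
\lambda_\chi=\chi-(\sigma(w_{0,I})\chi)\circ\varphi=\chi-qw_{0,I}(\sigma^{-1}\chi).
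\end{equation}
This character is $I$-dominant, since $\sigma$ permutes $\Delta$ and $-w_{0,I}$ permutes $I$.

\subsection{Partial Hasse invariants}

A section of a line bundle $\Vcal_{\flag}(\lambda)$ is a \emph{flag partial Hasse invariant} for $\alpha\in\Delta$ if it vanishes exactly on $\overline{\Ccal}_{s_\alpha w_0}$. The next lemma is the set-theoretical part of Chevalley's formula (\cite[Theorem 2.2.1]{GK19}).

\begin{lemma}\label{lem-zero}
The vanishing locus of $\Ha_\chi$ is the union of the $\overline{\Ccal}_{s_\alpha w_0}$ over the roots $\alpha\in\Delta$ with $\langle\chi,\alpha^\vee\rangle>0$.
\end{lemma}

\begin{proof}
The zero set of $h_\chi$ is $B\times B$-stable, and its irreducible components have codimension one. Hence each component is the closure of a cell $Bs_\alpha w_0B$. The function $h_\chi$ vanishes on this cell if and only if $\xi(s_\alpha v)=0$, that is, if and only if $s_\alpha\chi\neq\chi$.
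\end{proof}

\section{Verschiebung homomorphism}

In this section $P$ is defined over $\FF_q$. Then $M=L$, the parabolics $P$ and $Q$ are opposite, and $z$ represents $w_{0,I}w_0$. For a $P$-module $N$, let $N^{[1]}$ be the same space with $a\in P$ acting as $\varphi(a)$. If $N$ defines the bundle $\Vcal$, then $N^{[1]}$ defines a bundle $\Vcal^{[1]}$. In \cite{IK24}, $\Vcal_I(\nu)^{[1]}$ is written $\Vcal_I(\nu^{[1]})$.

\subsection{Construction}

Let $\chi$ be dominant and put $\nu=w_{0,I}w_0\chi$. By \eqref{eq-frame}, there is an $L$-equivariant map
\[
\Pi\colon V_\Delta(\chi)\to V_I(\nu),\qquad (\Pi f)(x)=f(xz).
\]
The inclusion $\Vcal_I(\nu)\subset\Vcal_\Delta(\chi)$ implicit in Theorem 1 comes from the following known fact (cf.\ \cite[II, 2.11]{Jan03}, \cite[Proposition 6.3.1]{IK24}). We include a proof.

\begin{lemma}\label{lem-Pi}
The restriction of $\Pi$ to $V_\Delta(\chi)^{\Ru(P)}$ is an isomorphism onto $V_I(\nu)$.
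\end{lemma}

\begin{proof}
The map $(u,x,u')\mapsto uxu'z$ identifies $\Ru(P)\times L\times\Ru(Q)$ with the open subset $PzB$ of $G$. For $f\in V_I(\nu)$, define a rational function $\tilde f$ on $G$ by $\tilde f(uxu'z)=f(x)$. It satisfies $\tilde f(ugb)=\chi(b)^{-1}\tilde f(g)$ for $u\in\Ru(P)$ and $b\in B$, and each $F\in V_\Delta(\chi)^{\Ru(P)}$ equals $\widetilde{\Pi F}$. Hence the restriction of $\Pi$ is injective, and its image $N$ consists of those $f$ for which $\tilde f$ is regular on $G$. The space $N$ is $L$-stable, and it is nonzero because $\Ru(P)$ is unipotent. So its elements have no common zero on $L/B_L$.

Let $\delta$ be a point of codimension one of $G$. Since $G$ is smooth and $L/B_L$ is projective, the rational map $r\colon uxu'z\mapsto xB_L$ is defined at $\delta$. Choose $f_0\in N$ which does not vanish at $r(\delta)$. For every $f\in V_I(\nu)$, the function $\tilde f=\tilde f_0\cdot r^*(f/f_0)$ is regular at $\delta$. Thus $\tilde f$ has no poles, and $f\in N$.
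\end{proof}

We use this isomorphism to regard $V_I(\nu)$ as a $P$-submodule of $V_\Delta(\chi)$, so that $\Pi$ is a projector onto it. The \emph{Verschiebung} of $\Vcal_I(\nu)$, in the sense of \cite[\S6.1]{IK24}, is the morphism $\Vcal_I(\nu)\to\Vcal_I(\nu)^{[1]}$ whose value at $1\in G$ is the identity. There is at most one such morphism: by Lang's theorem $x\mapsto x\varphi(x)^{-1}$ is surjective on $L$, so the $E$-orbit of $1$ is the dense set $PQ$.

\begin{theorem}\label{thm-ver}
The formula
\[
(\vfr_\chi(g)f)(x)=f(gxz),\qquad g\in G,\ f\in V_\Delta(\chi),\ x\in L,
\]
defines a surjective morphism $\vfr_\chi$ from $\Vcal_\Delta(\chi)$ onto the subbundle $\Vcal_I(\nu)^{[1]}$ of $\Vcal_\Delta(\chi)^{[1]}$. Its restriction to $\Vcal_I(\nu)$ is the Verschiebung of $\Vcal_I(\nu)$.
\end{theorem}

\begin{proof}
We have $\vfr_\chi(g)=\Pi\circ g^{-1}$. This map depends regularly on $g$, has image $V_I(\nu)$ for every $g$, and is the identity on $V_I(\nu)$ for $g=1$. Let $(a,b)\in E$ and $x\in L$. Then $b^{-1}x\in\varphi(\bar a)^{-1}x\Ru(Q)$, and $z^{-1}\Ru(Q)z\subset\Ru(B)$ by \eqref{eq-frame}. Hence
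\[
\bigl(\vfr_\chi(agb^{-1})(af)\bigr)(x)=f(gb^{-1}xz)=f(g\varphi(\bar a)^{-1}xz)=\bigl(\varphi(a)\,\vfr_\chi(g)f\bigr)(x),
\]
which is the required equivariance.
\end{proof}

Since $\vfr_\chi(1)=\Pi$, this is the same morphism as in \cite[Theorem 6.3.5]{IK24}.

\subsection{Factorization of Schubert sections}

We also recover \cite[Corollary 7.1.2]{IK24}.

\begin{corollary}\label{cor-factor}
Let $\chi$ be dominant, and let $\vfr$ be the Verschiebung of $\Vcal=\Vcal_I(-w_{0,I}\chi)$. Then multiplication by $\Ha_\chi$ factors as
\[
\Vcal_{\flag}(-\chi)\longrightarrow\pi^*\Vcal\xrightarrow{\ \pi^*\vfr\ }\pi^*\Vcal^{[1]}\longrightarrow\Vcal_{\flag}(-qw_{0,I}(\sigma^{-1}\chi)).
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm-ver} to $-w_0\chi$, so that $\nu=-w_{0,I}\chi$. By \eqref{eq-hchi}, the function $h_\chi$ is a $B$-eigenvector of weight $-\chi$ in $V_\Delta(-w_0\chi)^{\Ru(P)}=V_I(\nu)$. This gives the first arrow. The last arrow is evaluation at $1\in L$, which is a map of $B$-modules $V_I(\nu)^{[1]}\to\nu\circ\varphi$. The value of the composition at $g$ is $(\vfr(g)h_\chi)(1)=h_\chi(gz)=\Ha_\chi(g)$.
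\end{proof}

\section{Primitiveness of partial Hasse invariants}

We return to an arbitrary $P$. Let $\chi$ be dominant, let $V,v,\xi$ be as in \S\ref{subsec-rep}, and put
\[
v'=\varphi(w_{0,I})v,\qquad \xi'=\varphi(w_{0,I})\xi .
\]
Let $E$ act on $V\otimes V^\vee$ by $(a,b)(y\otimes\eta)=ay\otimes b\eta$.

\subsection{A cyclic vector}

\begin{lemma}\label{lem-generate}
If $\langle\chi,\beta^\vee\rangle<q$ for all $\beta\in I$, then $v\otimes\xi'$ generates the $E$-module $V\otimes V^\vee$.
\end{lemma}

\begin{proof}
Let $N$ be the submodule generated by $v\otimes\xi'$, and put
\[
Y=\{\eta\in V^\vee\mid v\otimes\eta\in N\}.
\]
We claim that $Y$ is $Q$-stable. The group $Q$ is generated by $B^+$ and the $\varphi(U_{-\beta})$ for $\beta\in I$. Each $b\in B^+$ occurs in a pair $(a,b)\in E$ with $a\in B^+\cap L$. Such an $a$ only rescales $v$, so $bY\subset Y$. Now let $\beta\in I$ and $\eta\in Y$. By \eqref{eq-degree}, and because $\varphi$ is the $q$-power Frobenius, we have expansions
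\[
u_{-\beta}(t)v=\sum_{0\leq i<q}t^iv_i\quad\text{with } v_0=v,\qquad\qquad
\varphi(u_{-\beta}(t))\eta=\sum_{j\geq0}t^{qj}\eta_j .
\]
Their tensor product lies in $N$ for every $t\in k$, hence so do its coefficients. The coefficient of $t^{qj}$ is $v\otimes\eta_j$. Thus every $\eta_j$ lies in $Y$, and the claim follows.

Since $\xi'\in Y$ and $\varphi(w_{0,I})\in Q$, the space $Y$ contains $B^+\xi$. By \eqref{eq-span}, this means that $v\otimes V^\vee\subset N$. As $E\to P$ is surjective, we get $av\otimes V^\vee\subset N$ for all $a\in P$. These subspaces span $V\otimes V^\vee$, again by \eqref{eq-span}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm-prim}
Let $\chi$ be dominant, with $\langle\chi,\beta^\vee\rangle<q$ for all $\beta\in I$. Then the section $\Ha_\chi$ of $\Vcal_{\flag}(\lambda_\chi)$ is primitive. In particular, if $\chi$ satisfies condition \textnormal{(a)} for $\alpha\in\Delta$, then $\Ha_\chi$ is a primitive flag partial Hasse invariant for $\alpha$.
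\end{theorem}

\begin{proof}
Write $\lambda=\lambda_\chi$, and define a linear map $c\colon V\otimes V^\vee\to k[L]$ by
\[
c(y\otimes\eta)(x)=\xi(x^{-1}y)\;\eta(\varphi(x)v'),\qquad x\in L.
\]
Since $\xi$ and $v'$ are eigenvectors for $B_L$ and $\varphi(B_L)$ respectively, \eqref{eq-lambda} shows that $c$ takes values in $V_I(\lambda)$. Since $\Ru(P)$ fixes $\xi$ and $\Ru(Q)$ fixes $v'$, we have for $(a,b)\in E$
\[
c(ay\otimes b\eta)(x)=\xi(x^{-1}\bar ay)\;\eta(\varphi(\bar a^{-1}x)v')=c(y\otimes\eta)(\bar a^{-1}x).
\]
So $c$ is $E$-equivariant, where $E$ acts on $V_I(\lambda)$ through $P$.

By \eqref{eq-lambda}, the pair $(t,\varphi(t))$ multiplies $v\otimes\xi'$ by $\lambda(t)$ for $t\in T$. Hence $c(v\otimes\xi')$ lies in the $\lambda$-weight space of $V_I(\lambda)$, and so in $L_I(\lambda)$ by \eqref{eq-socle}. By Lemma \ref{lem-generate}, the whole image of $c$ lies in $L_I(\lambda)$. Finally, let $(e_i)$ be a basis of $V$ with dual basis $(e_i^\vee)$. By \eqref{eq-push} and \eqref{eq-Ha},
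\[
(\Ha_\chi)_I(g)(x)=\xi(x^{-1}g\varphi(x)v')=\sum_i c(ge_i\otimes e_i^\vee)(x).
\]
Therefore $(\Ha_\chi)_I(g)\in L_I(\lambda)$ for all $g\in G$. The last assertion follows from Lemma \ref{lem-zero}.
\end{proof}

\section{Examples}

\subsection{The simply connected case}

If the derived group of $G$ is simply connected, its fundamental weights extend to characters of $T$, and these satisfy (a) for every $q$. By Theorem \ref{thm-prim}, every codimension one flag stratum then has a primitive partial Hasse invariant, for all $q$ and $\mu$.

This includes cases in which (b) fails. Take $q=2$ and $G=\GSpin(7)$, with simple roots $\alpha_1,\alpha_2,\alpha_3$ in the usual order ($\alpha_3$ short), and let $I=\{\alpha_2,\alpha_3\}$. This corresponds to a Shimura variety of signature $(5,2)$. For $\alpha=\alpha_2$, condition (a) forces $\langle\chi,\alpha_2^\vee\rangle=1$. The restriction of $V_I(\chi)$ to $\Spin(5)\subset L$ is then dual to the five-dimensional orthogonal representation. It is reducible, since the bilinear form has a one-dimensional radical in characteristic $2$.

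\subsection{The symplectic case}

The bound on $\chi$ in Theorem \ref{thm-prim} cannot simply be dropped. For $G=\Sp(4)$ with the Siegel cocharacter, Imai--Koskivirta show in \cite[\S8.1.3]{IK24} that $\Ha_\chi$ is not primitive when $\chi$ is $q^2-q+1$ times the first fundamental weight.

\end{document}
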